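\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\concat}{{}^\frown}

\title{Sharp bounds for the metastable convergence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avigad, Dean, and Rute proved quantitative versions of Egorov's theorem and the dominated convergence theorem, in which a bound in the hypothesis is converted by bar recursion into a bound in the conclusion. They asked how fast the second bound has to grow. We give a more economical recursion and prove a matching lower bound at every level of a hierarchy of functionals indexed by the ordinals below $\varepsilon_0$. In particular, a Kleene primitive recursive hypothesis can force an Ackermannian conclusion, and the passage from G\"odel's $T_n$ to $T_{n+1}$ is unavoidable for every $n$. When the hypothesis is a $k$-fold iteration, we show that the optimal bound is exponential in $k$. We also show that the jump in complexity disappears under Tao's original hypothesis, and that the theorem does not imply arithmetic comprehension.
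\end{abstract}

\maketitle

\section{Introduction}

If $(A_n)$ is a sequence of events in a probability space $(X,\mathcal B,\mu)$ and no point lies in more than $k$ of them, then $\sum\mu(A_n)\le k$, and so $\mu(A_n)<\lambda$ for some $n\le k/\lambda$. Now write $A_I=\bigcup_{n\in I}A_n$, fix $\lambda'<\lambda$, and assume only that
\begin{equation}\label{eq:k}
\mu(A_{I_0}\cap\dots\cap A_{I_k})<\lambda'\quad\text{for all pairwise disjoint intervals $I_0,\dots,I_k$.}
\end{equation}
The exceptional set is now allowed to move with the intervals, and counting no longer works. Some $A_n$ still has measure less than $\lambda$, but we will see that one may have to wait exponentially long in $k$ to find it.

This is the simplest case of the problem at the heart of the metastable convergence theorems. Let $M$ be a functional from $\NN^\NN$ to $\NN$. Say that $(A_n)$ is \emph{controlled by $M$} if for every $F:\NN\to\NN$ the set
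\[
B(M,F)=\bigcap_{m\le M(F)}A_{[m,F(m)]}
\]
has measure less than $\lambda'$. Avigad, Dean, and Rute \cite[Theorem 2.2]{ADR} showed that there is a number $N$, depending only on $M$, $\lambda$, and $\lambda'$, such that every controlled sequence has $\mu(A_n)<\lambda$ for some $n\le N$. Write $N(M,\lambda,\lambda')$ for the least such number. From their theorem they derived a quantitative form of Egorov's theorem and a strengthening of Tao's quantitative dominated convergence theorem \cite[Theorem A.2]{Tao}.

Their bound is defined by bar recursion. It lies in the fragment $T_{n+1}$ of G\"odel's $T$ when $M$ lies in $T_n$, and already for $M(F)=F(F(0))+n$ it is a tower of exponentials of height about $2/(\lambda-\lambda')$. They asked whether such growth is necessary, and, specifically, whether $N$ can fail to be primitive recursive when $M$ is primitive recursive in the sense of Kleene. Their result has since been explained by logical metatheorems \cite{NPi,KNW}, and Neri and Powell \cite{NPo} use it to pass from pointwise to uniform rates for stochastic processes. We know of no improvement of the bound, and of no lower bound beyond the linear one given in \cite{ADR} for $M(F)=F(0)+n$.

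Our goal is to determine the true rate of growth. Throughout, $0<\lambda'<\lambda<1$ and
\[
r=\frac{1-\lambda'}{\lambda-\lambda'}.
\]
In Section~\ref{s:rec} we give a new bound, valid for every $M$. To measure it, in Section~\ref{s:growth} we use the fast-growing hierarchy $(E_\alpha)$ based on $E(x)=2^x$, together with functionals $\Phi_\beta$, $\beta<\varepsilon_0$, obtained by running the same hierarchy relative to $F$. Our main result, Theorem~\ref{t:main}, implies that
\[
N(\Phi_\beta,\lambda,\lambda')=E_{\omega^\beta+1}\bigl(r+O(\log^*r)\bigr)\qquad\text{for $\lambda'\ge\lambda/2$ and $r$ large,}
\]
in the sense that $N$ lies between two values of this form. So level $\beta$ in the hypothesis becomes level $\omega^\beta+1$ in the conclusion, and even the argument is determined asymptotically. The case $\beta=1$ answers the question above affirmatively, and larger $\beta$ show that $T_{n+1}$ can never be replaced by $T_n$.

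In Section~\ref{s:finite} we return to (\ref{eq:k}). For fixed $\lambda$ and large $r$, the optimal bound there turns out to be
\[
r^{\Theta(1+k/\log\log r)},
\]
uniformly in $k\ge2$. In Section~\ref{s:conv} we transfer both the upper and the lower bounds to the convergence theorems. In Section~\ref{s:tao} we show that the jump from $\beta$ to $\omega^\beta$ is caused by the exceptional set: if the sets $B(M,F)$ are required to be null, as in Tao's formulation, it does not occur. We close by refuting the suggestion in \cite{ADR} that the theorem is equivalent to arithmetic comprehension.

\section{A recursion on queries}\label{s:rec}

The recursion in \cite{ADR} sets aside an error of $(\lambda-\lambda')/2^{m+1}$ for the value $F(m)$, so that a single query at a large argument is very expensive. We keep their energy incrementation argument, but charge errors only to the queries that $M$ actually makes, in the order in which it makes them.

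A \emph{query tree} for $M$ is a well-founded tree $T$ of finite sequences of natural numbers, with a number $q(\sigma)$ attached to each $\sigma\in T$ and to each \emph{leaf}, that is, each minimal sequence outside $T$. For a leaf $\sigma$ of length $l$, we require that the numbers $m_j=q(\sigma{\restriction}j)$, $j<l$, are distinct, and that $M(F)=q(\sigma)$ whenever $F(m_j)=\sigma_j$ for all $j<l$. Thus $q(\sigma)$ is the next query, or the output, once the answers $\sigma$ have been received. Every continuous functional has a query tree, since one can query $0,1,2,\dots$ in turn. By \cite[Lemma 2.3]{ADR}, any $M$ can be replaced by a continuous functional that controls every sequence $M$ controls.

Given positive integers $b_j$, define $G$ by recursion on $T$. At a leaf, $G(\sigma)$ is the largest of the entries of $\sigma$ and the numbers $q(\tau)$ with $\tau\subseteq\sigma$. At a node $\sigma\in T$ of length $j$, put
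\[
n_0=q(\sigma),\qquad n_{i+1}=G(\sigma\concat n_i),\qquad G(\sigma)=n_{b_j}.
\]

\begin{theorem}\label{t:rec}
If $\sum_j1/b_j\le1/(r-1)$, where $j$ ranges over the lengths of nodes of $T$, then $N(M,\lambda,\lambda')\le G(())$.
\end{theorem}

\begin{proof}
By induction on $T$, $G(\sigma)$ is at least as large as every entry of $\sigma$. So the $n_i$ are nondecreasing, and $G(\sigma\concat n_i)\le G(\sigma)$ for $i<b_j$.

Suppose $\mu(A_n)\ge\lambda$ for all $n\le G(())$. We descend from the root, always choosing one of these children. At a node $\sigma$ of length $j$, with $m_j=q(\sigma)$, the sets $A_{[m_j,n_i]}$ increase with $i$, and the first has measure at least $\lambda$. So for some $i<b_j$,
\[
\mu\bigl(A_{[m_j,n_{i+1}]}\setminus A_{[m_j,n_i]}\bigr)\le(1-\lambda)/b_j,
\]
and we move to $\sigma\concat n_i$. Eventually we reach a leaf $\sigma$. Let $n=G(\sigma)$. For every $j$ less than the length of $\sigma$ we have $m_j\le n\le G(\sigma{\restriction}(j+1))$, and hence $\mu(A_n\setminus A_{[m_j,\sigma_j]})\le(1-\lambda)/b_j$.

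Put $F(m_j)=\sigma_j$, and $F(m)=n$ for all other $m$. Then $M(F)\le n$, and $A_n\subseteq A_{[m,F(m)]}$ for each of the other $m\le M(F)$. Therefore
\[
\mu(B(M,F))\ge\lambda-\frac{1-\lambda}{r-1}=\lambda',
\]
and $(A_n)$ is not controlled by $M$.
\end{proof}

For example, $M(F)=F(F(0))+n$ makes at most two queries. Taking $b_0=b_1=\lceil2(r-1)\rceil$ gives the bound $nb_0^2$ in place of a tower of exponentials.

\section{The rate of growth}\label{s:growth}

We first need some background on ordinals below $\varepsilon_0$. Every nonzero ordinal can be written uniquely as $\gamma+\omega^\beta$, where $\gamma$ is a multiple of $\omega^\beta$. Fundamental sequences are given by
\[
(\gamma+\omega^{\xi+1})[x]=\gamma+\omega^\xi(x+1),\qquad(\gamma+\omega^\beta)[x]=\gamma+\omega^{\beta[x]}\quad\text{for limit $\beta$.}
\]
The \emph{norm} is defined by $|0|=0$ and $|\gamma+\omega^\beta|=|\gamma|+|\beta|+1$. By induction, $|\alpha[x]|\le(x+1)|\alpha|$. At most $4^n$ ordinals have norm $n$, since each is coded by a string of $n$ pairs of brackets.

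For a function $g$ with $g(x)>x$, write $g^i$ for its $i$th iterate, and put
\[
g_0=g,\qquad g_{\alpha+1}(x)=g_\alpha^{x+1}(x),\qquad g_\alpha(x)=g_{\alpha[x]}(x)\quad\text{for limit $\alpha$.}
\]
We will use the following standard facts (see \cite{KS,BCW}).
\begin{itemize}
\item[(H1)] $g_\alpha\ge g$, and $g_\alpha$ is nondecreasing if $g$ is.
\item[(H2)] $g_\xi(x)\le g_\alpha(x)$ if $\xi\le\alpha$ and $|\xi|\le x$, and also if $\xi=\alpha[y]$ with $y\le x$.
\item[(H3)] If $g$ is nondecreasing and $\alpha\ge1$, then $g(g_\alpha(x))\le g_\alpha(x+1)$.
\end{itemize}
In both cases of (H2), $\xi$ is reached from $\alpha$ by steps $\zeta+1\mapsto\zeta$ and $\zeta\mapsto\zeta[x]$, none of which increases the value at $x$. The other two facts then follow by induction on $\alpha$.

Let $E(x)=2^x$, and let $\log^*z$ be the least $i$ with $E^i(0)\ge z$. For any $F$, define
\[
\hat F(x)=E(\max(x,F(x))),\qquad F^{[\beta]}=(\hat F_1)_\beta,\qquad\Phi_\beta(F)=F^{[\beta]}(\hat F(0)).
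\]
Thus $F^{[0]}(x)=\hat F^{x+1}(x)$, and $\Phi_\beta(F)$ is computed by following the orbit $0,\hat F(0),\hat F^2(0),\dots$ and stopping at one of its points.

\begin{theorem}\label{t:main}
For every $\beta<\varepsilon_0$ there is a constant $c$ such that, for all $0<\lambda'<\lambda<1$,
\[
E_{\omega^\beta+1}\bigl(\lceil r\rceil-\log^*(r/\lambda')-c\bigr)\le N(\Phi_\beta,\lambda,\lambda')\le E_{\omega^\beta+1}(\lceil r\rceil+3),
\]
where the lower bound is asserted whenever its argument is nonnegative.
\end{theorem}

Since $r\ge1/\lambda$, the two arguments differ by $O(\log^*r)$ when $\lambda'\ge\lambda/2$.

The upper bound also applies to any $M$ satisfying $M(F)\le\Phi_\beta(F)$ for all nondecreasing $F$. To see this, take any $F$, with orbit $(x_j)$, and put $F'(m)=\max(x_j,F(x_j))$ for the least $j$ with $x_j\ge m$. Then $F'$ is nondecreasing and has the same orbit, and $B(\Phi_\beta,F)\subseteq B(M,F')$. By the usual Ackermann majorization, every Kleene primitive recursive functional is bounded in this way by $\Phi_\beta$ for some finite $\beta$.

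As in \cite{ADR}, let $T_n$ be the fragment of G\"odel's $T$ in which recursion is restricted to values of type level less than $n$, so that $T_1$ consists of the Kleene primitive recursive functionals.

\begin{corollary}\label{c:T}
For every $n\ge1$ there is a functional $M$ in $T_n$ such that the function $q\mapsto N(M,2/q,1/q)$ eventually dominates every function in $T_n$. In particular, $N(\Phi_1,2/q,1/q)$ eventually dominates every primitive recursive function.
\end{corollary}

\begin{proof}
Put $\omega(0)=1$ and $\omega(n+1)=\omega^{\omega(n)}$. Let $I_2(g)(x)=g^{x+1}(x)$, and in general let $I_j$ be the iterator of type level $j$, which iterates its first argument $x+1$ times, where $x$ is its last argument. Then $g_{\omega(n-1)}=I_{n+1}I_n\cdots I_2g$, so $M=\Phi_{\omega(n-1)}$ is in $T_n$. The functions of $T_n$ are the provably total functions of $I\Sigma_n$ \cite{Par}, and it is well known that $E_{\omega(n)}$ eventually dominates all of them. Here $r=q-1$, so for large $q$ Theorem~\ref{t:main} gives $N\ge E_{\omega(n)+1}(\lceil q/2\rceil)\ge E_{\omega(n)}(q)$.
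\end{proof}

We prove the upper bound in a slightly more general form, which will be needed in Section~\ref{s:conv}. For nondecreasing $g\ge E$, define $\Phi^g_\beta$ just like $\Phi_\beta$, but with $\hat F(x)=g(\max(x,F(x)))$.

\begin{proposition}\label{p:upper}
$N(\Phi^g_\beta,\lambda,\lambda')\le g_{\omega^\beta+1}(\lceil r\rceil+3)$.
\end{proposition}

\begin{proof}
Use the query tree that follows the orbit, so that $q(())=0$ and $q(\sigma\concat n)=g(\max(q(\sigma),n))$. The length of $\sigma$ is at most $q(\sigma)$, and $G(\sigma)=q(\sigma)$ at leaves. Let $R=\lceil r\rceil\ge2$, $b_0=R$, and $b_j=2^jR^2$ for $j\ge1$. Then $\sum1/b_j\le1/(R-1)$, so Theorem~\ref{t:rec} applies.

Let $Q=g^{R+2}$, which commutes with $g$. For $x\ge1$ we have
\begin{equation}\label{eq:Q}
(2^{2x+1}R^2)^{x+1}\le Q(x).
\end{equation}
Indeed, with $y=x+R-1\ge2$, the binary logarithm of the left side is at most $y(2y+3)\le E^2(y)\le E^{R+1}(x)$.

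Call $\sigma$ \emph{$h$-bounded} if $Q(G(\sigma))\le h(Q(q(\sigma)))$. Leaves are $g_0$-bounded. If $\sigma$ has length $j$ and its children are $h$-bounded, then the numbers in the definition of $G(\sigma)$ satisfy
\begin{equation}\label{eq:step}
Q(n_{i+1})\le h(g(Q(n_i))).
\end{equation}
In particular, if the children are $g_\gamma^p$-bounded with $p\ge1$, then $\sigma$ is $g_\gamma^{2pb_j}$-bounded.

We claim the following. Suppose that an evaluation of $F^{[\xi]}$ begins at a node $\sigma$ other than the root, that $\gamma$ is a multiple of $\omega^\xi$, and that every node or leaf at which this evaluation can end is $g_\gamma$-bounded. Then $\sigma$ is $g_{\gamma+\omega^\xi}$-bounded.

Let $x=q(\sigma)$, and use induction on $\xi$. If $\xi=0$, the evaluation makes $x+1$ queries, at nodes of length at most $2x$. By (\ref{eq:Q}), $\sigma$ is $g_\gamma^{Q(x)}$-bounded, and $g_\gamma^{Q(x)}(Q(x))\le g_{\gamma+1}(Q(x))$. If $\xi=\zeta+1$, the evaluation consists of $x+1$ consecutive evaluations of $F^{[\zeta]}$, and we apply the inductive hypothesis to them from last to first. If $\xi$ is a limit, it is an evaluation of $F^{[\xi[x]]}$. In both cases $\sigma$ is $g_{(\gamma+\omega^\xi)[x]}$-bounded, and the claim follows from (H2), as $x\le Q(x)$.

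So the children of the root are $h$-bounded, where $h=g_{\omega^\beta}$. At the root, put $z_i=g(Q(n_i))$. By (\ref{eq:step}) and (H3),
\[
z_{i+1}+2\le g(h(z_i))+2\le g(g(h(z_i)))\le h(z_i+2).
\]
Also $z_0+2\le g^{R+4}(0)\le g_1(R+3)\le h(R+3)$. Hence $G(())\le z_R\le h^{R+1}(R+3)\le g_{\omega^\beta+1}(R+3)$.
\end{proof}

We now turn to the lower bound. Any random set $S$ of integers gives a sequence of events $A_n=\{n\in S\}$, and $A_I$ is then the event that $S$ meets $I$. We use random cut-outs in the sense of Mandelbrot \cite{Man}. Take a countable indexed family of intervals, called \emph{holes}, with nonnegative weights. Delete each hole of weight $w$ independently with probability $1-e^{-w}$, and let $S$ be what remains. Then $\PP(n\in S)=e^{-W}$, where $W$ is the total weight of the holes containing $n$. The probability that $S$ meets each of a given family of intervals is at most $e^{-W'}$, where $W'$ is the total weight of the holes containing at least one of them.

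Fix $0<\eta\le1/2$, and put $K=4/\eta^2$. For every $\gamma<\varepsilon_0$, the \emph{$\gamma$-holes} are the intervals $[E_\gamma^i(0),E_\gamma^{i+2}(0))$, $i\in\NN$, each with weight $\eta8^{-|\gamma|}/4$. A point lies in at most two $\gamma$-holes, so the holes containing it have total weight at most $(\eta/2)\sum_n2^{-n}=\eta$. Thus $\PP(n\in S)\ge1-\eta$. Notice that if $a\le a'<E_\gamma(a)$, then $[a,a']$ is contained in a $\gamma$-hole.

Fix $F$, and let $O$ be the orbit of $0$ under $\hat F$. For $x\in O$, the \emph{block} $O_\beta(x)$ consists of the \emph{steps} $[a,\hat F(a)]$ with $a\in O$ and $x\le a<F^{[\beta]}(x)$. A block is \emph{$\gamma$-sparse} if $\hat F(a)\ge E_\gamma(a)$ for each of its steps. It is \emph{cheap} if the holes containing at least one of its steps have total weight at most $\ln(1/\eta)$. Every block is $0$-sparse. If a block is not cheap, $S$ meets all its steps with probability less than $\eta$. If it is cheap, at most $K8^{|\gamma|}$ of the $\gamma$-holes contain one of its steps.

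The next lemma says that a cheap block has to be very long. The shape of the induction is borrowed from Gentzen's proof of transfinite induction.

\begin{lemma}\label{l:key}
Let $\gamma$ be a multiple of $\omega^\beta$, let $y\ge\max(K,|\gamma+\omega^\beta|)$, and let $x\in O$ satisfy $x\ge E^2(y)$. If $O_\beta(x)$ is cheap and $\gamma$-sparse, then $F^{[\beta]}(x)\ge E_{\gamma+\omega^\beta}(y)$.
\end{lemma}

\begin{proof}
Use induction on $\beta$. We note that $y\ge16$, that $x\ge y(y+1)$, and that $F^{[\xi]}(z)\ge E^2(z)$ for every $\xi$ and every $z\ge1$. If $\beta=0$, the block has $x+1$ steps, so $F^{[0]}(x)\ge E_\gamma^{x+1}(x)\ge E_{\gamma+1}(y)$.

Suppose $\beta$ is a limit, and let $\xi=\beta[y]$. Both $|\xi+1|$ and $|\gamma+\omega^\xi|$ are at most $y(y+1)\le x$. With $x'=F^{[\xi]}(x)$, (H2) gives $F^{[\beta]}(x)\ge F^{[\xi+1]}(x)\ge F^{[\xi]}(x')$. So $O_\xi(x')$ is part of $O_\beta(x)$, and hence cheap and $\gamma$-sparse. The inductive hypothesis, with $(x',x)$ in place of $(x,y)$, gives
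\[
F^{[\beta]}(x)\ge E_{\gamma+\omega^\xi}(x)\ge E_{\gamma+\omega^\xi}(y)=E_{\gamma+\omega^\beta}(y).
\]

Finally, suppose $\beta=\xi+1$. For $j\le y+1$ put $\gamma_j=\gamma+\omega^\xi j$, so that $|\gamma_j|\le y(y+1)$. Let $z_i=(F^{[\xi]})^i(x)$, so that $z_{x+1}=F^{[\beta]}(x)$. Call an index $i\in[1,x]$ \emph{$j$-good} if $O_\xi(z_i)$ is $\gamma_l$-sparse for all $l\le j$. All $x$ indices are $0$-good. For $j\le y$, the inductive hypothesis, with $(z_i,z_{i-1})$ in place of $(x,y)$, shows that
\begin{equation}\label{eq:good}
z_{i+1}\ge E_{\gamma_{j+1}}(z_{i-1})\quad\text{whenever $i$ is $j$-good.}
\end{equation}

Let $j<y$. A $\gamma_{j+1}$-hole $H$ can contain a step of $O_\xi(z_i)$ for at most five $j$-good indices $i$. For if $i_1<\dots<i_6$ were six of them, $H$ would contain both $z_{i_3-1}$ and $z_{i_5+1}$. But $i_5-1\ge i_3+1$, so two applications of (\ref{eq:good}) give $z_{i_5+1}\ge E_{\gamma_{j+1}}^2(z_{i_3-1})>\max H$.

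If $i$ is $j$-good but not $(j+1)$-good, some step of $O_\xi(z_i)$ lies in a $\gamma_{j+1}$-hole. Since $O_\beta(x)$ is cheap, there are at most $5K8^{y(y+1)}$ such indices. Summing over $j<y$, at most $5y^28^{y(y+1)}<E^2(y)\le x$ indices fail to be $y$-good. So some $i$ is $y$-good, and by (\ref{eq:good}),
\[
F^{[\beta]}(x)\ge z_{i+1}\ge E_{\gamma_{y+1}}(y)=E_{\gamma+\omega^\beta}(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound is Proposition~\ref{p:upper}. For the lower bound, let $S$ be the random set above, with $\eta=\lambda'/(2r^2)$. Put $h=E_{\omega^\beta}$ and $t=\lfloor r\rfloor-1$. Let $d$ be least such that $E^{d-1}(0)\ge\max(K,|\omega^\beta|)$. Then $d\le\log^*(r/\lambda')+c-3$ for a constant $c$ depending only on $\beta$. It suffices to show that $N\ge E_{\omega^\beta+1}(t-d-1)$ when $t>d$.

Put $a_i=E^i(0)$ for $i\le d$, and $y_d=a_{d-1}$. For $i\ge d$, put $y_{i+1}=h(y_i-1)$ and $a_{i+1}=E(y_{i+1})$. By (H3), $a_{i+1}\le h(y_i)$ and $y_{i+1}-2\ge h(y_i-2)$. As $y_d\ge K\ge t+2$, it follows that
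\[
a_t\ge h^{t-d}(t)\ge E_{\omega^\beta+1}(t-d-1).
\]
Let $J_i=[a_{i-1},a_i)$, and define $p\in[0,1)$ by $p+(1-p)\eta=\lambda'$. Independently of $S$, choose $S'=\NN$ with probability $p$, and $S'=S\cap J_i$ with probability $(1-p)/t$ for each $i\in[1,t]$. Let $A_n=\{n\in S'\}$. Since $(1-p)(1-\eta)=1-\lambda'$ and $\eta/(1-\eta)\le1/r^2\le1/t-1/r$, every $n<a_t$ satisfies
\[
\PP(A_n)\ge p+\frac{1-\lambda'}t=\lambda'+(1-\lambda')\Bigl(\frac1t-\frac\eta{1-\eta}\Bigr)\ge\lambda'+\frac{1-\lambda'}r=\lambda.
\]

It remains to show that $(A_n)$ is controlled by $\Phi_\beta$. Fix $F$ and $i$. It is enough to show that, with probability greater than $1-\eta$, the set $S\cap J_i$ misses $[m,F(m)]$ for some $m\le\Phi_\beta(F)$. This is certain unless $F(0)\ge a_{i-1}$ and $\Phi_\beta(F)<a_i$, so assume both, and put $x=\hat F(0)$. Then
\[
E(a_{i-1})\le x\le F^{[\beta]}(x)<a_i.
\]
This is impossible if $i\le d$. If $i>d$, it gives $x\ge E^2(y_{i-1})$ and $F^{[\beta]}(x)<h(y_{i-1})$. By Lemma~\ref{l:key} with $\gamma=0$, the block $O_\beta(x)$ is not cheap. So with probability greater than $1-\eta$, $S$ misses one of its steps $[a,\hat F(a)]$, and with it $[a,F(a)]$.
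\end{proof}

\section{Finitely many iterations}\label{s:finite}

Let $\tilde F(m)=\max(m,F(m))+1$ and $\Psi_k(F)=\tilde F^k(0)$. Up to conventions about endpoints, bounds of this form are the \emph{learnable} rates of \cite{KSa,NPo}. A sequence is controlled by $\Psi_k$ if and only if it satisfies (\ref{eq:k}). In one direction, the intervals $[m,F(m)]$ with $m=\tilde F^j(0)$, $j\le k$, are disjoint. In the other, given nonempty intervals $I_0<\dots<I_k$, let $F(m)=\max I_j$ for the least $j$ with $\min I_j\ge m$. Then $\Psi_k(F)\le\min I_k$, so each $[m,F(m)]$ with $m\le\Psi_k(F)$ contains some $I_j$.

Write $N_k=N(\Psi_k,\lambda,\lambda')$, and put
\[
\kappa=\ln(\lambda/\lambda'),\qquad\rho=\frac{\ln(1/\lambda')}\kappa,\qquad L=\log_2(2r),\qquad\Lambda=13+4\ln(1+\ln\rho).
\]

\begin{theorem}\label{t:finite}
For all $k\ge2$ and $0<\lambda'<\lambda<1$, the following hold:
\begin{enumerate}
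\item $\log_2N_k\le1+8L\max\bigl(1,(k+1)/\ln(1+L)\bigr)$.
\item $N_k\le\lambda^{-2}(2\rho)^{3k+1}$.
\item $N_k\ge\lfloor\rho^{\max(1,k/\Lambda)}\rfloor$.
\end{enumerate}
\end{theorem}

For fixed $\lambda$, the ratio $\rho/r$ tends to a positive limit as $\lambda'\to\lambda$. So (1) and (3) give $\log N_k=\Theta((1+k/\log\log r)\log r)$ for large $r$, uniformly in $k$. Part (2) is the better bound when $\lambda$ is small and $k$ is large. For instance, together with (3) and the trivial bound $N_k\ge\lfloor1/\lambda\rfloor$, it gives $\log N_k=\Theta(k+\log(1/\lambda))$ when $\lambda'=\lambda^2$ and $k$ is large.

\begin{proof}
For (1) and (2), let $N=N_k$ and $D=\lfloor\log_2N\rfloor$, and take a sequence satisfying (\ref{eq:k}) with $\mu(A_n)\ge\lambda$ for all $n<N$.

For (1), choose $x\in X$ and $U\in[0,N)$ independently at random, and let
\[
S=\{n\in\ZZ:x\in A_{(n+U)\bmod N}\}.
\]
This set is stationary. It meets each of $k+2$ given disjoint subintervals of $[0,N)$ with probability less than $\lambda'$, since a rotation splits at most one of them. Let $u(\ell)$ be the probability that $S$ meets $[0,\ell)$. The increments $u(\ell+1)-u(\ell)=\PP(S\cap[0,\ell]=\{0\})$ are nonincreasing, so $u$ is concave. The numbers $v_t=u(2^t)-\lambda'$ are nondecreasing and lie in $[\lambda-\lambda',1-\lambda']$.

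Suppose $D\ge8L\max(1,(k+1)/\ln(1+L))$, and put $\theta=2L/D\le1/4$. Let $t_0\in[0,D]$ maximize $\log_2v_t-\theta t$. Comparison with $t=0$ shows that $t_0\le L/\theta=D/2$. Define $\tau_0=0$ and $\tau_j=\lceil(\tau_{j-1}+1)/(1-2\theta)\rceil$. Then $\tau_j\le(1+4\theta)\tau_{j-1}+3$, so
\[
\tau_{k+1}\le(e^{4\theta(k+1)}-1)/\theta\le L/\theta=D/2.
\]
For $j\le k+1$, put $t_j=t_0+\tau_j\le D$ and $\ell_j=2^{t_j}$. Since $\tau_j-\tau_{j-1}\ge1+2\theta\tau_j$, the choice of $t_0$ gives
\[
2\ell_{j-1}/\ell_j\le2^{-2\theta\tau_j}\le(v_{t_0}/v_{t_j})^2\le1.
\]
Let $I_0=[0,\ell_0)$ and $I_j=[\ell_{j-1},\ell_j)$. By stationarity and concavity, the probability that $S$ meets $I_0$ but misses $I_j$ is at most
\[
u(\ell_j)-u(\ell_j-\ell_{j-1})\le\frac{2\ell_{j-1}}{\ell_j}(v_{t_j}-v_{t_{j-1}})\le v_{t_0}^2\Bigl(\frac1{v_{t_{j-1}}}-\frac1{v_{t_j}}\Bigr).
\]
These bounds sum to at most $v_{t_0}$. So $S$ meets all of $I_0,\dots,I_{k+1}$ with probability at least $u(\ell_0)-v_{t_0}=\lambda'$, a contradiction.

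For (2), let $u_t$ be the average of $\mu(A_I)$ over the dyadic intervals $I\subseteq[0,2^D)$ of length $2^t$. Then $\lambda\le u_0\le\dots\le u_D\le1$. Suppose $t+s\le D$, put $z=\log_2(u_{t+s}/u_t)$, and suppose $s\ge3k+2z$. Choose such an interval $I$ and a point $x\in X$ independently at random. The ancestor $J$ of $I$ of length $2^{t+s}$ is the disjoint union of $I$ and $s$ dyadic intervals $I_1,\dots,I_s$, one of each length from $2^t$ to $2^{t+s-1}$. Let $Z$ be the number of $j$ with $x\notin A_{I_j}$.

Fix $J$ and $x\in A_J$, and walk down the dyadic tree from $J$, each time choosing uniformly among the halves $J'$ with $x\in A_{J'}$. A given $I$ with $x\in A_I$ is reached with probability $2^{Z-s}$, and these probabilities sum to $1$. Hence the conditional mean of $2^Z$, given $x\in A_I$, is $2^z$. By Jensen's inequality, that of $Z$ is at most $z$. A random choice of $k$ of the $I_j$ avoids the $Z$ bad ones with probability at least $(1-Z/(s-k+1))_+^k$, which is convex and nonincreasing in $Z$. Using (\ref{eq:k}), and $1-y\ge4^{-y}$ on $[0,1/2]$, we obtain
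\[
\lambda'>u_t\Bigl(1-\frac z{s-k+1}\Bigr)^k\ge u_t2^{-z},\quad\text{that is,}\quad\ln\frac{u_{t+s}}{\lambda'}>2\ln\frac{u_t}{\lambda'}.
\]
Now split $[0,D]$ into at most $\log_2(2\rho)$ intervals, according to the $i$ for which $2^i\kappa\le\ln(u_t/\lambda')<2^{i+1}\kappa$. By what we have just shown, each such interval $[t,t+s]$ has $s<3k+2\log_2(u_{t+s}/u_t)$. Summing gives $D+1\le(3k+1)\log_2(2\rho)+2\log_2(1/\lambda)$, as required.

For (3), put $\theta=\min(1,\Lambda/k)$ and $N=\lfloor\rho^{1/\theta}\rfloor$. The function $a(\ell)=\kappa(\rho-\ell^\theta)_+$ is convex and eventually zero. Make each interval of $\ZZ$ with $\ell$ points a hole of weight $a(\ell)-2a(\ell+1)+a(\ell+2)$. Summation by parts shows that the holes containing a given interval with $\ell$ points have total weight $a(\ell)$. Let $S$ be the resulting cut-out set, and let $A_n=\{n\in S\}$ for $n<N$ and $A_n=\emptyset$ otherwise. Then $\PP(A_n)=e^{-a(1)}=\lambda$ for $n<N$.

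It suffices to check (\ref{eq:k}) when $I_0<\dots<I_k$ partition $[0,N)$. Let their lengths be $\ell_0,\dots,\ell_k$. The $I_j$ contained in any one hole are consecutive, so the holes containing at least one of them have total weight
\[
\sum_{j=0}^ka(\ell_j)-\sum_{j=1}^ka(\ell_{j-1}+\ell_j)=\ln\frac1{\lambda'}+\kappa\Delta,\qquad\Delta=\sum_{j=1}^k(\ell_{j-1}+\ell_j)^\theta-\sum_{j=0}^k\ell_j^\theta.
\]
We need $\Delta>0$. If $\theta=1$, this is clear from $k\ge2$. So suppose $k\theta=\Lambda$ and $\Delta\le0$.

Rescale so that the least length is $1$; we still have $\ell_j^\theta\le\rho$. Pair each term of the first sum in $\Delta$ with whichever of its two indices is farther from the position of this least length. The resulting differences are nonnegative and have sum at most $1$. Keeping the longer side and renumbering, we obtain $\ell_0=1,\ell_1,\dots,\ell_m$, with $m\ge k/2$, such that the numbers $c_j=(\ell_{j-1}+\ell_j)^\theta-\ell_j^\theta$ have sum at most $1$.

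Let $\phi_j=\ln(1+\ln\ell_j^\theta)$. As $c_j\ge\ell_{j-1}^\theta-\ell_j^\theta$ and $y\mapsto\ln(1+\ln y)$ is increasing and $1$-Lipschitz on $[1,\infty)$, we always have $\phi_j\ge\phi_{j-1}-c_j$. By concavity,
\[
c_j\ge\theta\ell_{j-1}(\ell_{j-1}+\ell_j)^{\theta-1}\ge\frac{\theta\ell_{j-1}^\theta}{1+\ell_j/\ell_{j-1}}.
\]
So if $c_j\le\theta/4$, then $\ell_j\ge3\ell_{j-1}^{1+\theta}$, and hence $\phi_j\ge\phi_{j-1}+\ln(1+\theta)\ge\phi_{j-1}+\theta/2$. This applies to all but at most $4/\theta$ values of $j$. Therefore
\[
\ln(1+\ln\rho)\ge\phi_m\ge(m-4/\theta)\theta/2-1\ge\Lambda/4-3,
\]
contrary to the definition of $\Lambda$.
\end{proof}

\section{Consequences for the convergence theorems}\label{s:conv}

Fix $\varepsilon>0$ and a sequence $(f_n)$ of measurable functions, and let $V_I$ be the set on which $|f_n-f_{n'}|\ge\varepsilon$ for some $n,n'\in I$. Abbreviating the terminology of \cite{ADR}, call $M$ a \emph{pointwise bound} if $\mu(\bigcap_{m\le M(F)}V_{[m,F(m)]})<\lambda'$ for every $F$. Call $M^*$ a \emph{uniform bound} if for every $F$ there is an $m\le M^*(F)$ with $\mu(V_{[m,F(m)]})<\lambda$. If the $f_n$ take values in $[0,1]$, such an $m$ satisfies $|\int f_n-\int f_{n'}|<\varepsilon+\lambda$ for all $n,n'\in[m,F(m)]$. So a uniform bound also serves in the dominated convergence theorem.

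\begin{theorem}\label{t:conv}
\leavevmode
\begin{enumerate}
\item If $\Phi_\beta$ is a pointwise bound, then $M^*(F)=g_{\omega^\beta+1}(\lceil r\rceil+3)$ is a uniform bound, where $g(x)=2^{\max(x,F(0),\dots,F(x))}$.
\item If $\Psi_k$ is a pointwise bound, then $\Psi_{N_k}$ is a uniform bound.
\item For every $M$ there is a $\{0,1\}$-valued sequence $(f_n)$ that has $M$ as a pointwise bound for every $\varepsilon$, and satisfies $|\int f_m-\int f_{m+1}|\ge\lambda$ for all $m<N(M,\lambda,\lambda')-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we use the reduction from \cite[Theorem 3.1]{ADR}. Given $F$, let $A_n=V_{[n,F(n)]}$. For any $H:\NN\to\NN$, put $H'(m)=\log_2g(\max(m,H(m)))$. Then $A_{[m,H(m)]}\subseteq V_{[m,H'(m)]}$ and $\Phi_\beta(H')=\Phi^g_\beta(H)$. So $(A_n)$ is controlled by $\Phi^g_\beta$, and Proposition~\ref{p:upper} applies.

For (2), the argument at the start of Section~\ref{s:finite} shows that the sets $V_I$ satisfy (\ref{eq:k}). Given $F$, put $x_j=\tilde F^j(0)$ and $A_j=V_{[x_j,F(x_j)]}$. Since $A_{[i,j]}\subseteq V_{[x_i,x_{j+1})}$, the sequence $(A_j)$ satisfies (\ref{eq:k}) as well. Hence $\mu(A_j)<\lambda$ for some $j\le N_k$, and $x_j\le\Psi_{N_k}(F)$.

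For (3), take a sequence $(A_n)$ controlled by $M$ with $\mu(A_n)\ge\lambda$ for all $n<N(M,\lambda,\lambda')$. Let $f_n$ be the indicator of $A_n$ for odd $n$, and $0$ for even $n$. Then $V_I\subseteq A_I$ for every $I$, and the conclusion follows.
\end{proof}

By (3), our lower bounds apply to both convergence theorems, already at the function $F(m)=m+1$. In particular, for $\varepsilon\le1$, the number of iterations in (2) cannot be reduced below $(N_k-1)/2$. Thus a learnable pointwise rate always yields a learnable uniform rate, at a cost that is necessarily exponential. A learnable uniform rate was previously obtained by Powell from the stronger hypothesis of a bound, in probability, on the number of fluctuations; see \cite{Neri}.

\section{Bounds that hold almost everywhere}\label{s:tao}

Define $N(M,\lambda,0)$ as before, but requiring every $B(M,F)$ to be null. This corresponds to the hypothesis used by Tao, and it leads to much smaller bounds.

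\begin{theorem}\label{t:tao}
For every $\beta<\varepsilon_0$, $N(\Phi_\beta,\lambda,0)\le(E_1)_{\beta+1}(\lceil5/\lambda\rceil)$. In particular, if $M$ is Kleene primitive recursive, then $N(M,\lambda,0)$ has a primitive recursive bound in $\lceil1/\lambda\rceil$.
\end{theorem}

This is a quantitative form of Pt\'ak's lemma \cite{Ptak}, and the proof adapts the repeated averages of Argyros, Mercourakis, and Tsarpalias \cite{AMT}.

\begin{proof}
Treat $0$ as the successor of $-1$, with $F^{[-1]}=\hat F$ and $(E_1)_{-1}=E$. We define functions $U_\xi$ and probability measures $w_{\xi,x}$ on $\NN$. Let $U_{-1}=E$, and let $w_{-1,x}$ be the point mass at $x$. At a successor, put $P=(x+3)2^x$ and $z_i=U_\xi^i(x)$, and define
\[
U_{\xi+1}(x)=z_P,\qquad w_{\xi+1,x}=\frac1P\sum_{i<P}w_{\xi,z_i}.
\]
At a limit $\xi$, use the values for $\xi[x]$. Every $n$ in the support of $w_{\xi,x}$ satisfies $x\le n$ and $2^n\le U_\xi(x)$.

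Let $S\subseteq\NN$ be infinite, and let $F(m)=\min(S\cap[m,\infty))$. We claim that $w_{\xi,x}(S)\ge2^{-x}$ implies $F^{[\xi]}(x)\le U_\xi(x)$. Only the successor step needs an argument. Call $i$ \emph{heavy} if $w_{\xi,z_i}(S)\ge2^{-z_i}$. The remaining indices contribute less than $2$ to $\sum_iw_{\xi,z_i}(S)\ge x+3$, so at least $x+1$ are heavy. For each of these, $F^{[\xi]}(z_i)\le z_{i+1}$. As $F^{[\xi]}$ is nondecreasing, $F^{[\xi+1]}(x)\le z_P$.

Now take $P=\lceil5/\lambda\rceil$ and $z_i=U_\beta^i(0)$, and let $w$ be the average of the $w_{\beta,z_i}$ for $i<P$. Suppose $\mu(A_n)\ge\lambda$ for all $n<z_P$. By averaging, there is a set $S_0\subseteq[0,z_P)$ with $w(S_0)\ge\lambda$ and $\mu(\bigcap_{n\in S_0}A_n)>0$. Let $S=S_0\cup[z_P,\infty)$, and define $F$ as above. There are at least three heavy indices $i<i'<i''$. The first gives $\hat F(0)\le z_{i'}$, the second gives $\Phi_\beta(F)\le z_{i''}$, and the third gives an element of $S_0$ that is at least $z_{i''}$. So $F(m)\in S_0$ for all $m\le\Phi_\beta(F)$, and $B(\Phi_\beta,F)$ is not null. Hence $N(\Phi_\beta,\lambda,0)<z_P$.

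Finally, let $Q=E^3$. Since $(x+3)2^x\le Q(x)$, induction on $\xi$, using (H2) at limits, gives $Q(U_\xi(x))\le(E_1)_\xi(Q(x))$. So $z_P\le(E_1)_\beta^P(4)\le(E_1)_{\beta+1}(P)$. The last assertion follows from the remark on majorization after Theorem~\ref{t:main}.
\end{proof}

\section{Final comments}

Avigad, Dean, and Rute suspected that their theorem, stated for continuous functionals, is equivalent to the arithmetic comprehension axiom $(\mathsf{ACA})$. Corollary~\ref{c:T} might seem to support this, since the bounds outgrow every function of $T$. Nevertheless, known results on almost everywhere domination rule it out.

\begin{proposition}
Theorem 2.2 of \cite{ADR}, stated for coded continuous functionals, does not imply $(\mathsf{ACA})$ over $\mathsf{WKL}_0$.
\end{proposition}

\begin{proof}
Cholak, Greenberg, and Miller \cite{CGM} construct an $\omega$-model of $\mathsf{WKL}_0$ in which $(\mathsf{ACA})$ fails and every $G_\delta$ subset of $2^\NN$ includes an $F_\sigma$ set of the same measure. By the relativization of \cite[Theorem 3.2]{DS}, for each of its sets $Y$ the model contains a function $f$ that, for almost every $Z$, eventually dominates every function computable from $Y\oplus Z$. We show that the theorem holds in this model.

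A code for $M$ consistently assigns values to certain finite sequences and their extensions, so that every $F$ in the model has an initial segment with value $M(F)$. If $\sigma$ has a value $v$ less than its length, let $C_\sigma$ be the clopen set of all $S\subseteq\NN$ that meet $[m,\sigma_m]$ for every $m\le v$.

Suppose no bound works. Then for every $N$, the joint distribution of a counterexample is a probability measure $P$ on $2^\NN$ with $P(C_\sigma)\le\lambda'$ for all such $\sigma$, and $P(n\in S)\ge\lambda$ for all $n\le N$. Relative to the data, these are effectively closed conditions on an effectively compact space. So by weak K\"onig's lemma the model contains a $P$ satisfying them for all $N$.

Now $P(S\text{ is infinite})\ge\lambda$, and $P$ is the image of Lebesgue measure under an almost everywhere defined $P$-computable map. Hence some $f$ in the model eventually dominates $m\mapsto\min(S\cap[m,\infty))$ for $P$-almost every infinite $S$. For a large enough constant $c$, and $F=f+c$, the set $S$ meets every $[m,F(m)]$ with probability greater than $\lambda'$. But $F$ is in the model, so it has an initial segment $\sigma$ for which $C_\sigma$ is defined. Then $P(C_\sigma)>\lambda'$, a contradiction.
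\end{proof}

Two questions remain. We have shown that Theorem~\ref{t:rec} is sharp for each $\Phi_\beta$, but not for every individual functional, and it would be interesting to have a transparent two-sided estimate valid for all $M$. Also, Theorem~\ref{t:finite} determines the order of $\log N_k$ when $\lambda$ is fixed, but not uniformly in $\lambda$. For example, when $\lambda'=\lambda/2$ tends to $0$, parts (2) and (3) leave a gap of order $\log\log\rho$ in the coefficient of $k$.

\begin{thebibliography}{99}

\bibitem{AMT} S.~A. Argyros, S.~Mercourakis, and A.~Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998), 157--193.

\bibitem{ADR} J.~Avigad, E.~Dean, and J.~Rute, \emph{Metastable convergence theorems}, arXiv:1108.4400. Published as \emph{A metastable dominated convergence theorem}, J. Log. Anal. 4 (2012), paper 3.

\bibitem{BCW} W.~Buchholz, A.~Cichon, and A.~Weiermann, \emph{A uniform approach to fundamental sequences and hierarchies}, Math. Logic Quart. 40 (1994), 273--286.

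\bibitem{CGM} P.~Cholak, N.~Greenberg, and J.~S. Miller, \emph{Uniform almost everywhere domination}, J. Symbolic Logic 71 (2006), 1057--1072.

\bibitem{DS} N.~Dobrinen and S.~G. Simpson, \emph{Almost everywhere domination}, J. Symbolic Logic 69 (2004), 914--922.

\bibitem{KS} J.~Ketonen and R.~Solovay, \emph{Rapidly growing Ramsey functions}, Ann. of Math. 113 (1981), 267--314.

\bibitem{KNW} U.~Kohlenbach, M.~Neri, and J.~Wei, \emph{Logical metatheorems for abstract spaces axiomatized in positive bounded logic II}, arXiv:2607.15958.

\bibitem{KSa} U.~Kohlenbach and P.~Safarik, \emph{Fluctuations, effective learnability and metastability in analysis}, Ann. Pure Appl. Logic 165 (2014), 266--304.

\bibitem{Man} B.~Mandelbrot, \emph{Renewal sets and random cutouts}, Z. Wahrsch. Verw. Gebiete 22 (1972), 145--157.

\bibitem{Neri} M.~Neri, \emph{The pointwise ergodic theorem on finitely additive spaces}, arXiv:2511.01676.

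\bibitem{NPi} M.~Neri and N.~Pischke, \emph{Proof mining and probability theory}, arXiv:2403.00659.

\bibitem{NPo} M.~Neri and T.~Powell, \emph{On quantitative convergence for stochastic processes: crossings, fluctuations and martingales}, Trans. Amer. Math. Soc. Ser. B 12 (2025), 974--1019.

\bibitem{Par} C.~Parsons, \emph{On $n$-quantifier induction}, J. Symbolic Logic 37 (1972), 466--482.

\bibitem{Ptak} V.~Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. 7 (1963), 437--450.

\bibitem{Tao} T.~Tao, \emph{Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008), 657--688.

\end{thebibliography}

\end{document}
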